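\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Polylogarithmic distortion for random point sets\\ in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
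Benjamini, Braverman, Tzalik and Zakharov \cite{BBTZ} asked how well two independent $n$-point samples of a space can be matched if pairwise distances are to be preserved. They showed that on an interval, the least distortion of a bijection is $n^{2/3}$ up to logarithmic factors. We answer their question for the cube $[0,1]^d$, $d \geq 2$, to the same precision: with high probability, the least distortion lies between two positive powers of $\log n$.

Moreover, the bijection that we construct follows a volume-preserving diffeomorphism which is almost an isometry.
\end{abstract}

\section{Introduction}

\subsection*{Distortion between random samples}

Let $X$ and $Y$ be two independent sets of $n$ independent uniform points in $[0,1]^d$, equipped with the Euclidean distance. The \emph{distortion} between them is
$$c(X,Y) := \min \big\{ \Lip(f) \Lip(f^{-1}) \: : \: f : X \to Y \text{ is a bijection} \big\},$$
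where $\Lip$ denotes the Lipschitz constant. Benjamini, Braverman, Tzalik and Zakharov \cite{BBTZ} proposed this quantity as a notion of variance for a random metric space. They asked for its typical size when the points are drawn from a given metric measure space, and they solved the case $d=1$: there, $c(X,Y)$ equals $n^{2/3}$ up to powers of $\log n$, with high probability.

The difficulty comes from points that are unusually close to each other. The typical spacing is $n^{-1/d}$, but the closest pair of a sample is at distance about $n^{-2/d}$. A matching that moves every point as little as possible ignores such pairs, and it only gives $c(X,Y) \leq n^{2/d+o(1)}$. To do better, one has to send each close pair of $X$ to a close pair of $Y$, which may be very far away. The surrounding points must then follow, and they contain close pairs of their own.

\subsection*{Main result: polylogarithmic distortion}

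We show that polynomial growth is specific to dimension one. Throughout the paper, \emph{with high probability} means with probability tending to $1$ as $n \to \infty$.

\begin{theorem} \label{thm:main}
For every $d \geq 2$, with high probability,
\begin{equation}
(\log n)^{2/d - o(1)} \leq c(X,Y) \leq (\log n)^{170}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:strong} below is more precise: it bounds $\Lip(f)$ and $\Lip(f^{-1})$ separately, and it describes $f$ at large scales. We do not determine the exact power of $\log n$, and we have not tried to reduce the exponent $170$.

On the line, moving a point over a long distance forces a large distortion \cite{BBTZ}. When $d \geq 2$, a gentle incompressible flow can do it, provided that the points which must stay in place are far away. Close pairs that lie near each other cannot be moved separately in this way, so we group them into clusters through a renormalization procedure. These clusters can be large and can spread over many scales. We prove that the other sample contains a suitable copy of each of them, near \emph{every} position to which the earlier moves could have brought it. This allows us to place the clusters one level after the other, starting from the rarest ones.

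\subsection*{Previous results}

The closest work is \cite{BBTZ}. We take two ideas from it: a very short gap may be sent to a somewhat longer one, which is easier to find, and nearby short gaps should be treated together. For $d \geq 2$, we do not know of an earlier upper bound better than the polynomial one above.

If an additive error is allowed, close pairs become harmless and the obstacles are the holes of the samples. This leads to rough isometries, studied for Poisson processes on the line by Peled \cite{Peled}, and by Basu and Sly \cite{BS}, who proved that two independent such processes are roughly isometric. Basu, Sidoravicius and Sly \cite{BSS} treated the related problem of Lipschitz embeddings of planar random fields. On products of trees, random subsets are rigid instead \cite{LYZ}. For deterministic sets, Burago and Kleiner \cite{BK} and McMullen \cite{McM} constructed separated nets of the plane that are not bi-Lipschitz equivalent to $\ZZ^2$.

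Several features of our proof have appeared elsewhere. The score of a cluster plays the role of the embedding probability in \cite{BS, BSS}. Removing isolated groups of faults scale by scale is a method of G\'acs, see \cite{Gacs}. To handle all possible positions at once, we make enough independent attempts to beat their entropy, as Nolin, Tassion and Teixeira \cite{NTT} do for words in percolation. Finally, the ordinary points are matched with the help of the minimax matching theorems of \cite{LS, SY, GTS}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects notation and tools. In Section~\ref{sec:main}, we state Theorem~\ref{thm:strong}, prove its lower bound, and reduce its upper bound to the matching of close points. This matching is built in Section~\ref{sec:renorm}, which contains the renormalization. It relies on two inputs, the existence of landing sites and a lemma on incompressible flows, proved in Sections~\ref{sec:landing} and~\ref{sec:flow}. We close with open problems in Section~\ref{sec:open}.

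\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

We fix $d \geq 2$ and assume that $n$ is large in terms of $d$. The letter $C$ stands for constants that depend only on $d$. In all the proofs, we rescale the samples so that they have unit density: $X$ and $Y$ live in
$$Q := [0,L]^d, \qquad L := n^{1/d}.$$
We write $x^1, \ldots, x^d$ for the coordinates of $x$, and $e_1, \ldots, e_d$ for the standard basis. In the proofs, distances are measured in the supremum norm $|\cdot|$. This changes Lipschitz constants by a factor at most $\sqrt d$. The \emph{$i$-faces} of $Q$ are $Q \cap \{x^i = 0\}$ and $Q \cap \{x^i = L\}$. A \emph{cell} is a set $w + [0,1)^d \subseteq Q$ with $w \in \ZZ^d$.

Our parameters are
\begin{equation} \label{eq:parameters}
M := \lceil \log n \rceil, \quad A := M^9, \quad s_j := M^5 A^{j+1} \ \ (j \geq -1), \quad \kappa := M^{80}, \quad \ve := \frac{1}{16 M \kappa}.
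\end{equation}
Join two points of a sample if they are within distance $\ve$. The connected components with at least two points are called the \emph{defects} of the sample.

\subsection{Standard estimates}

Let $P$ be a Poisson process of unit intensity on $Q$. Since $P$ has exactly $n$ points with probability at least $1/(e \sqrt n)$, every measurable set $\mathcal E$ of configurations satisfies
\begin{equation} \label{eq:poisson}
\PP(X \in \mathcal E) \leq e \sqrt n \, \PP(P \in \mathcal E).
\end{equation}
If $Z$ is either $X$ or $P$, then for every measurable $F \geq 0$,
\begin{equation} \label{eq:moment}
\EE \sum_{x_1, \ldots, x_k \in Z \text{ distinct}} F(x_1, \ldots, x_k) \leq \int_{Q^k} F.
\end{equation}

We use the following form of the minimax matching theorems of Leighton and Shor \cite{LS} and Shor and Yukich \cite{SY}, see \cite[Theorem 1.1]{GTS}.

\begin{theorem} \label{thm:transport}
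With high probability, there is a coupling of the counting measure on $X$ with the Lebesgue measure on $Q$ that moves no mass further than $C (\log n)^{3/4}$ if $d = 2$, and $C (\log n)^{1/d}$ if $d \geq 3$.
\end{theorem}

We only need that this distance is at most $M$.

\subsection{Moving finite sets}

The next lemma is the geometric reason for assuming $d \geq 2$. It is proved in Section~\ref{sec:flow}.

\begin{lemma} \label{lem:flow}
Let $0 < s \leq L/(2M)$. Let $F_1, \ldots, F_r \subseteq Q$ be nonempty finite sets of diameter at most $Ms$, at mutual distance at least $s/2$, and let $u_1, \ldots, u_r \in \RR^d$ satisfy $|u_k| \leq s/M^4$. Assume that $F_k$ is at distance at least $s/2$ from the $i$-faces whenever $u_k^i \neq 0$. Then there is a volume-preserving diffeomorphism $\Psi$ of $Q$, mapping each face onto itself, such that
\begin{enumerate}[(i)]
\item $\Psi(x) = x + u_k$ for all $k$ and all $x \in F_k$,
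\item $\Psi(x) = x$ if $x$ is at distance at least $s/5$ from every $F_k$,
\item $\Psi$ and $\Psi^{-1}$ are $\exp(C/M^3)$-Lipschitz, both in the supremum norm and in the Euclidean norm.
\end{enumerate}
\end{lemma}

\section{Main result} \label{sec:main}

\subsection{Statement}

The following statement refers to the unit cube and the Euclidean norm $\|\cdot\|$.

\begin{theorem} \label{thm:strong}
Let $d \geq 2$. There exist $c_1, c_2 > 0$, depending only on $d$, such that the following holds with high probability.
\begin{itemize}
\item[1.] There is a bijection $f : X \to Y$ with
\begin{equation}
\max \big( \Lip(f), \Lip(f^{-1}) \big) \leq (\log n)^{85}.
\end{equation}
Moreover, $\|f(x) - \Phi(x)\| \leq c_1 (\log n)^2 n^{-1/d}$ for all $x \in X$, where $\Phi$ is a volume-preserving diffeomorphism of $[0,1]^d$ such that $\Phi$ and $\Phi^{-1}$ are $(1 + c_1/\log n)$-Lipschitz.
\item[2.] Every bijection $f : X \to Y$ satisfies
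\begin{equation}
\min \big( \Lip(f), \Lip(f^{-1}) \big) \geq c_2 \bigg( \frac{\log n}{(\log \log n)^2} \bigg)^{1/d}.
\end{equation}
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is an immediate consequence.

\begin{remark}
The bijection of part 1 changes all distances larger than $(\log n)^3 n^{-1/d}$ by a factor $1 + O(1/\log n)$ only. Also, by Fubini's theorem, there are deterministic sets $Z_n$ such that $c(X, Z_n) \leq (\log n)^{170}$ with high probability.
\end{remark}

\subsection{Proof of Theorem \ref{thm:strong}}

Most of the work goes into the next proposition, which takes care of the defects. We prove it in Section~\ref{sec:renorm}.

\begin{proposition} \label{prop:defects}
With high probability, there exist a volume-preserving diffeomorphism $\Phi$ of $Q$, sets $X_0 \subseteq X$ and $Y_0 \subseteq Y$, and a bijection $f_0 : X_0 \to Y_0$, with the following properties.
\begin{enumerate}[(a)]
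\item The maps $\Phi$ and $\Phi^{-1}$ are $(1 + C/M)$-Lipschitz in both norms, and $|f_0(x) - \Phi(x)| \leq 9M$ for all $x \in X_0$.
\item Each defect of $X$ is contained in $X_0$, and $f_0$ is $2\kappa$-Lipschitz on it. Each defect of $Y$ is contained in $Y_0$, and $f_0^{-1}$ is $2\kappa$-Lipschitz on it.
\item Every set of diameter at most $M^3$ contains at most $M^2$ points of $X_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We start with part 1. Assume that the conclusion of Proposition~\ref{prop:defects} holds, as well as that of Theorem~\ref{thm:transport} for both samples. Since $\Phi$ is $2$-Lipschitz and preserves volume, the counting measure on $\Phi(X)$ can be coupled with the Lebesgue measure within distance $2M$, and therefore with the counting measure on $Y$ within distance $3M$. This last coupling is a doubly stochastic matrix. By Birkhoff's theorem, there is a bijection $g : X \to Y$ with $|g(x) - \Phi(x)| \leq 3M$ for all $x$.

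Consider $\tau := f_0 \circ g^{-1}$. It is a bijection between two subsets of $Y$, and it moves points by at most $12M$. We extend it to a permutation of $Y$. Tile $Q$ by equal cubic boxes, with side length between $M^2$ and $2M^2$. By Theorem~\ref{thm:transport}, each box $B$ contains at least $(M^2 - 2M)^d \geq 2M^2$ points of $Y$. The points $x \in X_0$ with $g(x) \in B$ or $f_0(x) \in B$ form a set of diameter at most $2(2M^2 + 18M) \leq M^3$. Hence, by (c), the domain and the range of $\tau$ each have at most $M^2$ points in $B$.

Whenever $\tau$ sends a point of a box $B$ to a different box $B'$, we compensate for it: we pick a point of $Y \cap B'$ that is not yet in the domain, and send it to a point of $Y \cap B$ that is not yet in the range. There are enough points to do so. After these additions, the domain and the range have the same number of points in each box, and we complete $\tau$ inside the boxes. Every point stays in its box or goes to a box touching it, so it moves by at most $4M^2$. The bijection $f := \tau \circ g$ extends $f_0$, and
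$$|f(x) - \Phi(x)| \leq 5M^2 \quad \text{for all } x \in X.$$

If $0 < |x - x'| \leq \ve$, then $x$ and $x'$ lie in the same defect, and $|f(x) - f(x')| \leq 2 \kappa |x - x'|$ by (b). If $|x - x'| > \ve$, then
$$|f(x) - f(x')| \leq 2 |x - x'| + 10 M^2 \leq (2 + 160 M^{83}) |x - x'|.$$
Thus $\Lip(f) \leq M^{84}$. The same argument applies to $f^{-1}$, which is within $10M^2$ of $\Phi^{-1}$. Part 1 follows after rescaling.

We now prove part 2, by finding a pattern in $X$ that has no counterpart in $Y$. Set
$$\ell := \log n, \qquad m := \lceil \log \ell \rceil, \qquad R := \ell^{m-3} \, 2^{-d(m+1)} \, m^{-2m},$$
so that $R^{1/m} \geq e^{-3} 4^{-d} \ell / m^2 \geq 1$. A \emph{star} is a sequence of distinct points $x_0, \ldots, x_m$ such that
$$\prod_{a=1}^m \big( 4 |x_a - x_0| \big)^d \leq \frac{1}{nR}.$$
A given cell contains exactly $m+1$ points of $P$ with probability $e^{-1}/(m+1)!$, and these points are then independent and uniform. With conditional probability $2^{-d(m+1)}$, the first one is within $1/4$ of the center of the cell, and the others are within $1/4$ of the first. In this case, the variables $(4|x_a - x_0|)^d$ are independent and uniform on $[0,1]$. Their product is at most $\beta$ with probability $\beta \sum_{k<m} (\log (1/\beta))^k / k!$. Taking $\beta = 1/(nR)$, we see that the cell contains a star with probability at least
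$$\frac{e^{-1} \, 2^{-d(m+1)}}{(m+1)!} \cdot \frac{\ell^{m-1}}{nR \, (m-1)!} \geq \frac{\ell^2}{e n}.$$
There are at least $n/2$ cells. By independence and \eqref{eq:poisson}, $X$ contains a star with high probability.

Condition on $X$, fix such a star, and let $K := R^{1/(dm)}$. A $K$-Lipschitz bijection would send it to distinct points $y_0, \ldots, y_m \in Y$ with $|y_a - y_0| \leq K |x_a - x_0|$ for all $a$. By \eqref{eq:moment}, such points exist with probability at most
$$n \prod_{a=1}^m \big( 2K |x_a - x_0| \big)^d \leq \frac{(K/2)^{dm}}{R} = 2^{-dm},$$
which tends to $0$. Exchanging $X$ and $Y$ gives the same bound for $f^{-1}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:defects}} \label{sec:renorm}

We first attach a weight to each defect, and then group the defects into clusters. The construction of $\Phi$ and $f_0$ comes last. It uses Lemma~\ref{lem:flow} and Proposition~\ref{prop:landing} below.

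\subsection{Clumps and obstructions}

Recall two facts about the minimum spanning trees of a finite metric space. They all have the same list of edge lengths, and no edge on the tree path between $x$ and $x'$ is longer than $|x - x'|$.

A \emph{clump} is a set $\mu \subseteq Q$ with at least $2$ and at most $M$ points, whose minimum spanning tree has all its edge lengths in $[n^{-2}, \ve]$. Its \emph{root} is its lexicographically smallest point, and its \emph{weight} is
$$q(\mu) := \prod_{e} \bigg( \frac{\kappa |e|}{M^2} \bigg)^d \leq 1,$$
where the product runs over the edges of the tree. We say that a cell \emph{hosts} $\mu$ in a configuration $Z$ if the points of $Z$ in this cell are all within $1/4$ of its center, and there is a bijection $h$ from $\mu$ onto these points such that
\begin{equation} \label{eq:host}
\tfrac{1}{2} \kappa |x - x'| \leq |h(x) - h(x')| \leq 2 \kappa |x - x'| \quad \text{for all } x, x' \in \mu.
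\end{equation}

\begin{lemma} \label{lem:host}
A given cell hosts a given clump $\mu$ in $P$ with probability at least $q(\mu)$.
\end{lemma}

\begin{proof}
Let $k$ be the number of points of $\mu$. Consider the maps $h : \mu \to \RR^d$ that send the root within $1/8$ of the center of the cell, and that satisfy
$$|h(x) - h(x') - \kappa (x - x')| \leq \frac{\kappa |x - x'|}{2k} \quad \text{for each edge } xx' \text{ of the tree}.$$
Summing along tree paths gives \eqref{eq:host}. In particular, $h(\mu)$ has diameter at most $2 \kappa M \ve = 1/8$, so it lies within $1/4$ of the center. These maps form a subset of $(\RR^d)^k$ with volume $4^{-d} \prod_e (\kappa |e| / k)^d$. Since $k! \leq M^{k-1}$, the probability in question is at least
\[
\frac{e^{-1}}{k!} \, 4^{-d} \prod_e \bigg( \frac{\kappa |e|}{k} \bigg)^d \geq \frac{M^{(d-1)(k-1)}}{e \, 4^d} \, q(\mu) \geq q(\mu). \qedhere
\]
\end{proof}

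Because of the dilation by $\kappa$, hosts are much more common than the clumps themselves. We need a version of this fact for groups of clumps. Let $z \in Q$, and let $\mu_1, \ldots, \mu_m$ be disjoint clumps, $1 \leq m \leq M$, with roots $x_1, \ldots, x_m$. For $a \leq m$ and $i \leq d$, define
$$\rho_{a,i} := \max \Big( 1, \, \dist \big( x_a^i, \{ 0, L, z^i, x_1^i, \ldots, x_{a-1}^i \} \big) \Big).$$
One can think of $\rho_{a,i}$ as the room available for moving $\mu_a$ in direction $i$. We say that the sequence $(\mu_1, \ldots, \mu_m)$ \emph{obstructs} $z$ if
\begin{equation} \label{eq:obstruct}
\prod_{a=1}^m \bigg( q(\mu_a) \prod_{i=1}^d \rho_{a,i} \bigg) \leq M^{72 d m}.
\end{equation}

\begin{lemma} \label{lem:obstruct}
Let $Z$ be either $X$ or $P$, let $z \in Q$ and $1 \leq m \leq M$. The probability that $z$ is obstructed by some sequence of $m$ clumps contained in $Z$ is at most $M^{-4m}$.
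\end{lemma}

\begin{proof}
Let
$$I := \int_{n^{-2} \leq |v| \leq \ve} \bigg( \frac{M^2}{\kappa |v|} \bigg)^d dv \leq d \, 2^{d+1} M^{1 - 78 d}.$$
A clump with $k$ points can be listed in $(k-1)!$ ways with its root first, and there are $k^{k-2}$ trees on $k$ labeled points. We apply \eqref{eq:moment} and integrate over the edge vectors of the trees. This gives, for every measurable $F \geq 0$,
$$\EE \sum_{\mu_1, \ldots, \mu_m} \frac{F(x_1, \ldots, x_m)}{q(\mu_1) \cdots q(\mu_m)} \leq \eta^m \int_{Q^m} F, \qquad \eta := \sum_{k \geq 2} \frac{k^{k-2}}{(k-1)!} I^{k-1} \leq 2 e I \leq M^{-77 d},$$
where the first sum runs over sequences of disjoint clumps contained in $Z$. Take $F := \prod_{a,i} \rho_{a,i}^{-1}$. Given the previous roots, the integral of $\rho_{a,i}^{-1}$ over $x_a^i \in [0,L]$ is at most $2 (M+2)(1 + \log L) \leq M^3$. Hence $\int F \leq M^{3dm}$. By Markov's inequality, the probability is at most $M^{(72 - 77 + 3) d m} \leq M^{-4m}$.
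\end{proof}

We call a sample \emph{regular} if
\begin{itemize}
\item each of its defects is a clump,
\item no sequence of clumps contained in it obstructs a corner of $Q$,
\item and no sequence of more than $M/2$ clumps contained in it obstructs a point of $\ZZ^d \cap Q$.
\end{itemize}

\begin{lemma} \label{lem:regular}
With high probability, $X$ is regular.
\end{lemma}

\begin{proof}
If the first property fails, then either two points are within distance $n^{-2}$, or $M$ points are spanned by a tree with edges of length at most $\ve$. By \eqref{eq:moment}, this has probability at most
$$n (2n^{-2})^d + n \, \frac{M^{M-2}}{M!} \, (2\ve)^{d(M-1)} = o(1).$$
By Lemma~\ref{lem:obstruct}, the probability that one of the other two fails is at most $C M^{-4} + C n M^{-2M} = o(1)$.
\end{proof}

\subsection{Renormalization}

Consider a regular sample, together with a parity, which is even for $X$ and odd for $Y$. We define \emph{clusters} of level $j = -1, 0, 1, \ldots$ by induction. A cluster is a set of defects together with a level. It has a \emph{score} in $(0,1]$, and it may be \emph{ripe}. Distances between defects are measured between their roots.

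At level $-1$, each defect $\mu$ forms a cluster by itself. Its score is $q(\mu)/M$, and it is not ripe. For $j \geq 0$, we proceed as follows.

\begin{description}
\item[Clusters:] A defect is \emph{active at level $j$} if it belongs to a cluster of level $j-1$ that is not ripe. Join two active defects if they are within distance $s_j$. The connected components are the clusters of level $j$. Each of them is a union of clusters of level $j-1$, called its \emph{children}.

\item[Scores:] A direction $i \in \{1, \ldots, d\}$ is \emph{free} for a cluster $\sC$ of level $j$ if all its roots are at distance more than $s_j$ from the $i$-faces. Let $\phi(\sC)$ be the number of free directions. The score of $\sC$ is
\begin{equation} \label{eq:score}
\sigma(\sC) := \min \bigg( 1, \, A^{\phi(\sC)} \prod_{\sC' \text{ child of } \sC} \sigma(\sC') \bigg).
\end{equation}

\item[Ripe clusters:] A cluster of level $j$ is ripe if $j$ has the given parity, the cluster has only one child, and this child has score $1$. In particular, ripe clusters have level at least $1$.
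\end{description}

Later, each cluster will be given $A$ possible displacements in each free direction. The score estimates the probability that some choice of displacements brings all the defects to cells that host them.

For a set $\sS$ of defects, let $N_j(\sS)$ be the product of $A^{\phi(\sC')}$ over all clusters $\sC'$ of levels $0, \ldots, j$ that meet $\sS$ (so $N_{-1}(\sS) = 1$), and write
$$U_j(\sS) := N_j(\sS) \prod_{\mu \in \sS} \frac{q(\mu)}{M}.$$

\begin{lemma} \label{lem:score}
Let $j \geq -1$.
\begin{enumerate}[(i)]
\item If $\sC$ is a cluster of level $j$ and $\emptyset \neq \sS \subseteq \sC$, then $U_j(\sS) \geq \sigma(\sC)$.
\item If $\sC$ is a cluster of level $j$ with $m$ defects, then $U_j(\sC) \leq A^{6dm}$.
\item Let $\sS$ be a nonempty union of clusters of level $j$, with at most $M$ defects. If all its roots are within $4M s_{j+1}$ of a point $z \in Q$, then its defects, listed in any order, obstruct $z$.
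\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is clear for $j = -1$. For $j \geq 0$, the quantity $U_j(\sS)$ is $A^{\phi(\sC)}$ times the product of $U_{j-1}(\sS \cap \sC')$ over the children $\sC'$ that meet $\sS$. We conclude by induction, since the scores of the other children are at most $1$.

For (ii), unfold the recursion \eqref{eq:score}. The ratio $U_j(\sC)/\sigma(\sC)$ is the product of the factors lost by taking the minimum with $1$, over the clusters $\sC' \subseteq \sC$ of levels $0, \ldots, j$. Each factor is at most $A^d$, and it equals $1$ unless $\sigma(\sC') = 1$. Suppose that a set of defects is a cluster with score $1$ at level $k$. As long as it remains a cluster, it has one child and score $1$. It is thus ripe at level $k+1$ or $k+2$, unless it has merged with other defects by then. Hence a given set is a cluster with score $1$ at no more than three levels. Any two of the sets involved are nested or disjoint, so there are fewer than $2m$ of them. This proves (ii).

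For (iii), list the defects as $\mu_1, \ldots, \mu_m$. Let $t = t(a,i)$ be the number of levels $k \in \{0, \ldots, j\}$ with $M s_k < \rho_{a,i}$. For such a level, the cluster of level $k$ that contains $\mu_a$ is a subset of $\sS$, so its diameter is at most $(M-1) s_k$. It follows that $\mu_a$ is its first element, and that direction $i$ is free for it. Different triples $(a,i,k)$ thus account for different factors $A$ in $N_j(\sS)$, which shows that
$$\prod_{a,i} A^{t(a,i)} \leq N_j(\sS).$$
If $t \leq j$ then $\rho_{a,i} \leq M s_t$, and if $t = j+1$ then $\rho_{a,i} \leq 4M s_t$ by assumption. In both cases $\rho_{a,i} \leq 4 M^{15} A^t$. Applying (ii) to each cluster in $\sS$, we bound the left-hand side of \eqref{eq:obstruct} by
\[
M^m (4 M^{15})^{dm} \, U_j(\sS) \leq M^m (4 M^{69})^{dm} \leq M^{72 d m}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:shape}
In a regular sample, every cluster has at most $M/2$ defects. Every cluster of level $j \geq 0$ has a free direction, and its level satisfies $4M s_{j+1} < L$. In particular, all levels are smaller than $M$, and each defect belongs to exactly one ripe cluster.
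\end{lemma}

\begin{proof}
Suppose that some cluster has more than $M/2$ defects, and choose one with minimal level $j \geq 0$. Add its children one at a time, keeping their union connected at scale $s_j$, until this union has more than $M/2$ defects. It then has at most $M$ defects, and diameter at most $M s_j$. By Lemma~\ref{lem:score}~(iii), applied at level $j-1$, it obstructs a point of $\ZZ^d \cap Q$. This contradicts regularity.

If a cluster of level $j \geq 0$ has no free direction, or if $4M s_{j+1} \geq L$, then its roots are all within $4M s_{j+1}$ of some corner. It obstructs this corner, which is again impossible.
\end{proof}

\subsection{Landing sites}

Call a homeomorphism $\Phi$ of $Q$ \emph{admissible} if it maps each face onto itself, and both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz. Such a map changes the distance to each face by a factor at most $2$.

Let $\sC = \{\mu_1, \ldots, \mu_m\}$ be a ripe cluster of level $j$, with roots $x_1, \ldots, x_m$. A \emph{shift} of $\sC$ assigns a vector $u(\sC')$ to each cluster $\sC' \subseteq \sC$ of each level $k \in \{0, \ldots, j\}$, in such a way that
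\begin{equation} \label{eq:shift}
|u(\sC')| \leq M A^{k+1} = \frac{s_k}{M^4}, \quad \text{and} \quad u(\sC')^i = 0 \text{ unless } i \text{ is free for } \sC'.
\end{equation}
The \emph{total displacement} $u_a$ of $\mu_a$ is the sum of $u(\sC')$ over the $j+1$ such clusters that contain $\mu_a$.

\begin{proposition} \label{prop:landing}
With high probability, $X$ is regular and the following holds for every ripe cluster $\sC = \{\mu_1, \ldots, \mu_m\}$ of $X$ and every admissible map $\Phi$. Let $j$ be the level of $\sC$. There exist a shift of $\sC$ and distinct cells $H_a = w_a + [0,1)^d$, $1 \leq a \leq m$, such that for each $a$,
\begin{enumerate}[(i)]
\item $|w_a - \Phi(x_a) - u_a| \leq 2M$,
\item $H_a$ hosts $\mu_a$ in $Y$,
\item $w_a$ is not obstructed by any sequence of clumps contained in
$$\big\{ y \in Y \: : \: |y - w_a| \leq 4 s_{j-1} \big\} \setminus (H_1 \cup \cdots \cup H_m).$$
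\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:landing}. It is important that no admissible map is exceptional, because the map to which we apply the proposition depends on both samples.

\subsection{Proof of Proposition~\ref{prop:defects}}

Assume that the conclusion of Proposition~\ref{prop:landing} holds, and that it also holds with $X$ and $Y$ exchanged. The rest of the argument is deterministic.

A \emph{link} consists of sets $\alpha \subseteq X$ and $\beta \subseteq Y$, a bijection $h : \alpha \to \beta$ such that $h$ and $h^{-1}$ are $2\kappa$-Lipschitz, and two points $x, y \in Q$, called its \emph{$X$-pin} and its \emph{$Y$-pin}. We require all points of $\alpha$ to be within $3M$ of $x$, and all points of $\beta$ to be within $3M$ of $y$.

We start with $\Phi = \mathrm{id}$ and no links, and we perform steps $j = M-1, \ldots, 1$. Each step composes $\Phi$ or $\Phi^{-1}$ with at most $M$ maps given by Lemma~\ref{lem:flow}. Hence, at all times, $\Phi$ preserves volume, and $\Phi$ and $\Phi^{-1}$ are $\exp(C/M)$-Lipschitz. In particular, they are admissible. We show by induction that the following properties hold before step $j$ (and, for $j = 0$, at the end).
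\begin{itemize}
\item[(P1)] The pins of each link satisfy $\Phi(x) = y$.
\item[(P2)] The sets $\alpha$ of the links are disjoint, and a defect of $X$ that meets one of them is contained in it. The same is true for the sets $\beta$ and the defects of $Y$.
\item[(P3)] Each ripe cluster is either \emph{covered} (all its defects lie in links) or \emph{untouched} (none of them does). Those of level larger than $j$ are covered.
\item[(P4)] The roots of an untouched ripe cluster of $X$ of level $k$ are at distance more than $s_k$ from all $X$-pins. The same is true for $Y$.
\end{itemize}

They hold at the start. We describe step $j$ when $j$ is even. When $j$ is odd, we exchange $X$ with $Y$, and $\Phi$ with $\Phi^{-1}$.

Let $\mathcal R$ be the family of untouched ripe clusters of $X$ of level $j$. For each $\sC \in \mathcal R$, take the shift and the cells given by Proposition~\ref{prop:landing} for the current map $\Phi$. Then, for $k = j, \ldots, 0$, apply Lemma~\ref{lem:flow} with $s = s_k$ and replace $\Phi$ by $\Psi \circ \Phi$. In this application there is one set $F$ for each cluster $\sC'$ of level $k$ contained in a member of $\mathcal R$. It is the current image of the roots of $\sC'$, and its vector is $u(\sC')$. The assumptions of the lemma follow from \eqref{eq:shift}, Lemma~\ref{lem:shape} and the admissibility of $\Phi$, because distinct clusters of level $k$ are more than $s_k$ apart. By (P1) and (P4), the existing $Y$-pins are at distance more than $s_j/2$ from these sets. They are therefore fixed by $\Psi$, and (P1) is preserved.

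After these $j+1$ moves, the image of each root $x_a$ has been translated by $u_a$, so the new point $y_a := \Phi(x_a)$ is within $2M$ of $w_a$. We create a link with $\alpha = \mu_a$, $\beta = Y \cap H_a$, the bijection from \eqref{eq:host}, and pins $x_a$ and $y_a$. It satisfies (P1).

The point $y_a$ is at distance more than $s_j/2 > 6M$ from the old $Y$-pins, and from the new ones coming from other members of $\mathcal R$. Moreover, the cells attached to a given cluster are distinct. The sets $\beta$ are thus disjoint. Each new one is at distance at least $1/4$ from the rest of $Y$, and each new set $\alpha$ is a defect that was in no link. This gives (P2).

Properties (P3) and (P4) are easy to check for $X$. Indeed, let $\sC'$ be a ripe cluster of $X$ of level $k < j$. The newly linked defects are active at level $k$ and do not belong to $\sC'$, so they are at distance more than $s_k$ from it.

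It remains to check (P3) and (P4) for $Y$. Fix $\sC \in \mathcal R$, with its cells $H_1, \ldots, H_m$. Call a defect of $Y$ \emph{inner} if it lies in one of these cells, and \emph{outer} otherwise. We claim that for $0 \leq k \leq j-1$,
\begin{equation} \label{eq:clean}
\text{no outer defect that is active at level $k$ has its root within $2 s_k$ of some $w_a$.}
\end{equation}
Note that \eqref{eq:clean} implies that no cluster of $Y$ of level $k$ contains both an inner and an outer defect, since such a cluster would contain an outer defect within distance $s_k$ of an inner one. This consequence is also true for $k = -1$.

Suppose that \eqref{eq:clean} fails. Take the smallest level $k$ at which it does, and an outer defect $\nu$ and an index $a$ responsible for it. The cluster of level $k-1$ that contains $\nu$ consists of outer defects, by minimality. Its roots are within $2s_k + M s_{k-1} \leq 3 s_k$ of $w_a$, so all its points are within $4 s_{j-1}$ of $w_a$. By Lemma~\ref{lem:score}~(iii), it obstructs $w_a$. This contradicts Proposition~\ref{prop:landing}~(iii), and proves the claim.

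An inner defect was in no link before this step, so its ripe cluster was untouched. The level of this cluster is odd and at most $j$, hence at most $j-1$. It thus consists of inner defects only, and it is now covered. This gives (P3). A ripe cluster of $Y$ that is still untouched has some level $k \leq j-1$, and consists of outer defects. By \eqref{eq:clean}, its roots are at distance more than $2s_k - 2M \geq s_k$ from each $y_a$. This gives (P4), and completes the induction.

At the end, all ripe clusters are covered, so every defect lies in a link. Let $f_0 : X_0 \to Y_0$ be the union of the bijections $h$. Property (b) follows from (P2). By (P1), we have $|f_0(x) - \Phi(x)| \leq 3M + 6M$ on $X_0$, which gives (a). For (c), note that if $x \in X_0$, then $x$ lies in a defect of $X$ or $f_0(x)$ lies in a defect of $Y$. Also, $f_0$ sends a set of diameter at most $M^3$ to a set of diameter at most $3M^3$. In either sample, the defects that meet a set of diameter at most $3M^3$ belong to a single cluster of level $0$, so together they have at most $M^2/2$ points. This proves (c). \qed

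\section{Existence of landing sites} \label{sec:landing}

\begin{proof}[Proof of Proposition~\ref{prop:landing}]
By Lemma~\ref{lem:regular}, we may condition on a regular sample $X$. We first replace $Y$ by the Poisson process $P$.

Fix a ripe cluster $\sC = \{\mu_1, \ldots, \mu_m\}$ of level $j$, and an admissible map $\Phi$. For each $a$, choose a cell $z_a + [0,1)^d$ with
\begin{equation} \label{eq:base}
|z_a - \Phi(x_a)| \leq 2M \quad \text{and} \quad z_a^1 \equiv a \pmod M.
\end{equation}
We only use shifts with values in $M \ZZ^d$, and we set $w_a := z_a + u_a$. Then (i) holds, and cells with different indices $a$ are distinct, even if they come from different shifts.

Let us check that $w_a + [0,1)^d \subseteq Q$. Suppose that $u_a^i \neq 0$, and let $k$ be the highest level at which direction $i$ is free for the cluster containing $\mu_a$. Then $|u_a^i| \leq 2 s_k / M^4$ by \eqref{eq:shift}, whereas $\Phi(x_a)$ is at distance more than $s_k/2$ from the $i$-faces. The cell therefore does not cross these faces.

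We make $M^3$ attempts, indexed by $t = 0, \ldots, M^3 - 1$. Let $i_0$ be a free direction of $\sC$, which exists by Lemma~\ref{lem:shape}. In attempt $t$, the vector at level $j$ is
$$u(\sC) := 7 t M s_{j-1} \, e_{i_0}.$$
Its norm is at most $7 A^{j+1}$, as allowed by \eqref{eq:shift}. For a cluster $\sC' \subseteq \sC$ of level $k \in \{0, \ldots, j-1\}$, we take $u(\sC') := M A^k \omega(\sC')$, where the vector of digits $\omega(\sC') \in \{0, \ldots, A-1\}^d$ vanishes in the directions that are not free for $\sC'$. The attempt \emph{succeeds} if (ii) and (iii) hold for all $a$, for some choice $\omega$ of the digits.

Since $\sC$ has only one child, its roots have diameter at most $M s_{j-1}/2$. The digits move each defect by less than $M A^j \leq s_{j-1}$. It follows that the success of an attempt depends only on the points of $P$ within distance $3M s_{j-1}$ of $z_1 + u(\sC)$. These regions are disjoint, so the attempts are independent.

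We now show that each attempt succeeds with probability at least $1/11$. Let $W$ be the proportion of choices $\omega$ for which (ii) holds for all $a$, and let $W' \leq W$ be the proportion for which (iii) holds for all $a$ as well. Let $p_a$ be the probability that a given cell hosts $\mu_a$. Then $\EE W = p_1 \cdots p_m$. For fixed $\omega$, condition (ii) depends on the points in the cells $H_a$, and condition (iii) on the other points. By Lemma~\ref{lem:obstruct}, the latter fails for some $a$ with probability at most $2 m M^{-4} \leq 1/2$. Hence,
\begin{equation} \label{eq:first}
\EE W' \geq \tfrac{1}{2} \EE W.
\end{equation}

For the second moment, let $\omega$ and $\omega'$ be two independent uniform choices of digits, with total displacements $u_a$ and $u'_a$. By uniqueness of expansions in base $A$, we have $u_a = u'_a$ if and only if $\omega$ and $\omega'$ agree on all the clusters of levels $0, \ldots, j-1$ that contain $\mu_a$. For $\sS \subseteq \sC$, the probability that $u_a = u'_a$ for all $\mu_a \in \sS$ is thus $1/N_{j-1}(\sS)$. The child of $\sC$ has score $1$, so Lemma~\ref{lem:host} and Lemma~\ref{lem:score}~(i) give
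$$N_{j-1}(\sS) \prod_{\mu_a \in \sS} p_a \geq M^{\# \sS}.$$
Since different cells are independent, we obtain
\begin{equation} \label{eq:second}
\frac{\EE W^2}{(\EE W)^2} = \EE_{\omega, \omega'} \prod_{a \, : \, u_a = u'_a} \frac{1}{p_a} \leq \sum_{\sS \subseteq \sC} \frac{1}{N_{j-1}(\sS)} \prod_{\mu_a \in \sS} \frac{1}{p_a} \leq \Big( 1 + \frac{1}{M} \Big)^m \leq e.
\end{equation}
By \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality,
$$\PP(W' > 0) \geq \frac{(\EE W')^2}{\EE W^2} \geq \frac{1}{4e} \geq \frac{1}{11}.$$

The probability that all the attempts fail is therefore at most $(10/11)^{M^3}$. This event depends on $\Phi$ only through the points $z_1, \ldots, z_m$ in \eqref{eq:base}, for which there are at most $n^M$ possibilities. There are at most $n$ ripe clusters. Using \eqref{eq:poisson} to return from $P$ to $Y$, we find that the conclusion fails with probability at most
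$$e \sqrt n \cdot n^{M+1} \cdot (10/11)^{M^3},$$
which tends to $0$ because $n \leq e^M$.
\end{proof}

\section{Incompressible flow lemma} \label{sec:flow}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Fix one of the sets, and denote it and its vector by $F$ and $u$. By mollifying the indicator of a neighborhood of $F$, we obtain a smooth function $\chi$ on $\RR^d$ that equals $1$ within distance $s/8$ of $F$ and vanishes beyond distance $s/6$. Its first and second derivatives are bounded by $C/s$ and $C/s^2$. Its support has diameter at most $(M+1)s < L$.

For each direction $i$ with $u^i \neq 0$, choose another direction $l \neq i$. The support of $\chi$ meets at most one of the hyperplanes $\{x^l = 0\}$ and $\{x^l = L\}$. If it meets one, let $b \in \{0, L\}$ be the corresponding value. Otherwise, let $b$ be the $l$-th coordinate of a point of $F$. Define
$$\psi(x) := u^i \, (x^l - b) \, \chi(x) \qquad \text{and} \qquad V_i := (\partial_l \psi) \, e_i - (\partial_i \psi) \, e_l.$$
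The field $V_i$ has zero divergence, and it equals $u^i e_i$ within distance $s/10$ of $F$. Its $i$-th component vanishes on $\{x^i = 0\}$ and $\{x^i = L\}$, which do not meet the support of $\chi$. Its $l$-th component vanishes on $\{x^l = 0\}$ and $\{x^l = L\}$, by the choice of $b$. Hence $V_i$ is tangent to all the hyperplanes that bound $Q$. Since $|x^l - b| \leq (M+1)s$ on the support of $\chi$, the derivatives of $V_i$ are bounded by $C M |u| / s \leq C / M^3$.

Let $V$ be the sum of these fields, over all such directions and all the sets $F_k$. Fields coming from different sets have disjoint supports, so the derivatives of $V$ are bounded by $C/M^3$ too. Let $\Psi$ be the time-one map of the flow of $V$. It preserves volume and each of the bounding hyperplanes, hence $Q$ and each of its faces. Item (i) holds because $V = u_k$ within distance $s/10$ of $F_k$, and $|u_k| \leq s/10$. Item (ii) holds because $V$ vanishes at such points, and item (iii) follows from Gr\"onwall's inequality.
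\end{proof}

\section{Open problems} \label{sec:open}

The first problem concerns the gap between our two bounds.

\begin{problem}
For $d \geq 2$, is there an exponent $\gamma_d$ such that $c(X,Y) = (\log n)^{\gamma_d + o(1)}$ with high probability? Is $\gamma_d = 2/d$?
\end{problem}

Our lower bound comes from a single small pattern. The upper bound also pays for the accumulation of small distortions over many scales, and we do not know whether this second cost can be avoided.

\begin{problem}
For which metric measure spaces is the distortion between two samples polylogarithmic? What happens on the Sierpi\'nski gasket and on the Sierpi\'nski carpet?
\end{problem}

\end{document}
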